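\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tf}{\mathfrak T}
\newcommand{\Df}{\mathfrak D}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\Jm}{\mathfrak J_m}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{On the stability of laminar flows between plates:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(U(x_2),0)$ be a shear flow in $\R\times(-1,1)$ with $U'\neq0$.
Almog and Helffer proved that it is linearly stable at large Reynolds
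number in each of the following situations:
\begin{itemize}
\item $U''$ and $U'''$ are small (nearly Couette flows),
\item $U''$ does not vanish.
\end{itemize}
Their theorem covers no-slip and fixed traction conditions, and periods
up to a small multiple of the Reynolds number. We give a short proof,
with a smaller prefactor and with the same explicit decay rate in both
situations. It rests on one maximum norm estimate for a second order
operator, obtained by dilation. No boundary layer is constructed.
\end{abstract}

\section{Introduction}

A viscous fluid in the channel $D=\R\times(-1,1)$ obeys
\[
\partial_t\mathbf v-\epsilon\Delta\mathbf v+\mathbf v\cdot\nabla\mathbf v=-\nabla q\,,
\qquad \operatorname{div}\mathbf v=0\,,
\]
where $1/\epsilon$ is the Reynolds number. We are interested in
perturbations $\mathbf u=(u_1,u_2)$ of the laminar flow
$U(x_2)\,\hat i_1$ which have period $L$ in $x_1$. Up to a pressure
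gradient, their linear evolution is governed by
\begin{equation}\label{eq:T}
\Tf\mathbf u=-\epsilon\Delta\mathbf u+U\,\partial_{x_1}\mathbf u+u_2\,U'\,\hat i_1\,.
\end{equation}
On $\partial D$ we impose either the no-slip or the fixed traction condition,
\begin{equation}\label{eq:bc}
(\Df)\quad u_1=u_2=0\,,\qquad\qquad(\Sf)\quad\partial_{x_2}u_1=u_2=0\,.
\end{equation}

For Couette flow, the spectral problem at large Reynolds number was
studied by Wasow \cite{Wa}, and resolvent and semigroup estimates were
obtained by Chen, Li, Wei and Zhang \cite{CLWZ}. Almog and Helffer
\cite{AH} proved semigroup estimates for the two classes of flows named
in the abstract, uniformly for $L\ll\epsilon^{-1}$. Chen, Wei and Zhang
\cite{CWZ} treated monotone flows under a spectral assumption on the
Rayleigh operator, for wave numbers $\alpha\geq1$ and with a small
constant in the decay rate. Long waves were included, for a class of
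monotone flows with inflection points, in \cite{AH25}. Recent
refinements can be found in \cite{AH26,LSZ}. In these treatments of the
no-slip problem the solution is split into a part satisfying simpler
boundary conditions and boundary layer correctors. The pieces are then
estimated in several norms and in several ranges of the parameters.

Our aim is to prove the main theorems of \cite{AH} without this
splitting. We work with the adjoint Orr-Sommerfeld equation, which has
the form
\[
p''-\alpha^2p=iU''\psi+\text{source}\,,\qquad p=-h^3\psi''+(iU-\lambda)\psi\,.
\]
The first relation determines $p$ up to its two boundary values. The
second is a Schr\"odinger equation for $\psi$, and in the no-slip case it
has two boundary conditions too many. These force $p(\pm1)$ to be small.
We prove this, together with a pointwise bound on $\psi$, by dilating at
the local length scale of the equation. One dilation covers the critical
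layer, the boundary layers and all wave numbers. The nearly Couette case
then follows from an integration by parts, and the case $U''\neq0$ from
Rayleigh's criterion.

Several ingredients are borrowed. The setting, the half-line model, the
use of $\log(iU-\lambda)$ and of Hardy's inequality, the passage from
resolvent to semigroup, and the continuation argument of the appendix
all come from \cite{AH}. Limiting absorption principles were proved by
compactness for the Rayleigh equation in \cite{WZZ}, and for the
Orr-Sommerfeld equation in domains without walls in \cite{Jia,BCJ}.
Dilation at a maximum point is a standard device in elliptic theory
\cite{GS}. The adjoint equation is classical; see \cite{QR} for a recent
study. What appears to be new is the use of $p$ as the main unknown,
together with Proposition~\ref{prop:point}.

No lemma of \cite{AH} is used. Apart from textbook facts we quote two
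results, both of which \cite{AH} quotes as well: a semigroup inequality of
Helffer and Sj\"ostrand, and Wasow's theorem on the zeroes of the
primitive of $\Ai$. The latter serves only to show that the constant in
the no-slip decay rate is positive.

The paper is organized in the following way. Section~\ref{s2} states the
results, and Section~\ref{s3} derives the adjoint equation.
Section~\ref{s4} contains a uniqueness lemma for the inviscid problem.
The pointwise estimate is proved in Section~\ref{s5}, the inverse
estimate in Section~\ref{s6}, and the main theorem in Section~\ref{s7}.
The appendix deals with the Airy function.

\section{Spectral problem formulation and main results}\label{s2}

\subsection{The operator}

Let $\mathcal H^0_{\rm div}$ be the space of $L$-periodic, divergence
free fields which are tangent to $\partial D$ and for which $u_1$ has
mean zero. It carries the $L^2$ norm of a period cell, and $P$ denotes
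the orthogonal projection onto it. For $\#\in\{\Df,\Sf\}$, the operator
$\Tf_P^\#=P\Tf$ is defined on the $H^2$ fields of
$\mathcal H^0_{\rm div}$ satisfying the corresponding condition in
\eqref{eq:bc}. We write $\Pi$ for the average in $x_1$.

For $r>1$ let
\[
\mathcal S_r^k=\{U\in C^k([-1,1];\R)\ :\ \inf|U'|\geq1/r\,,\ \|U\|_{k,\infty}\leq r\}\,,
\]
and set
\[
\delta_2(U)=\|U''\|_\infty+\|U'''\|_\infty\,,\qquad
\Jm=\min\big(|U'(-1)|,|U'(1)|\big)\,.
\]

\subsection{Main results}

The decay rates are determined by a problem on $\R_+$. For
$\sigma\in\C$ and $\theta\geq0$ put
\begin{equation}\label{eq:F}
v_\sigma(x)=\Ai\big(e^{i\pi/6}(x+i\sigma)\big)\,,\qquad
F(\sigma,\theta)=\int_0^\infty e^{-\theta x}v_\sigma(x)\,dx\,.
\end{equation}
The function $v_\sigma$ is the rapidly decaying solution of
$-v''+(ix-\sigma)v=0$. Define
\begin{equation}\label{eq:mu}
\mu^\Sf=\inf_{v_\sigma(0)=0}\Re\sigma\,,\quad
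\mu^\Df=\inf_{F(\sigma,\theta)=0}\big(\Re\sigma+\theta^2\big)\,,\quad
\hat\mu_m=\inf_{F(\sigma,\theta)=0}\Big(\Re\sigma+\frac{\theta^2}2\Big)\,.
\end{equation}
Thus $\mu^\Sf=\Re\nu_1$, where $\nu_1$ is the leftmost Dirichlet
eigenvalue of $-d^2/dx^2+ix$ on $\R_+$. It is positive, because the
zeroes of $\Ai$ are negative. The zeroes of $F(\cdot,\theta)$ are the
eigenvalues of the operator $\mathcal L^\theta$ of \cite{AH}, so
$\hat\mu_m$ is the constant introduced there. We check in the appendix
that $\mu^\Df\geq\hat\mu_m>0$.

\begin{theorem}\label{thm:main}
Let $r>1$, $\#\in\{\Df,\Sf\}$ and $0<\gamma<\mu^\#$. There exist positive
$\delta$, $\beta_0$ and $C$ with the following property. Suppose that
$U\in\mathcal S_r^3$ satisfies one of the conditions
\[
{\rm(1)}\quad\inf|U''|\geq1/r\,,\qquad\qquad{\rm(2)}\quad\delta_2(U)\leq\delta\,.
\]
Then, whenever $\beta_1:=2\pi/(L\epsilon)\geq\beta_0$ and $t\geq0$,
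\begin{equation}\label{eq:main}
\big\|e^{-t\Tf_P^\#}(I-\Pi)\big\|\leq
C\Big(1+\Big[\frac{\min(1,L)}{\epsilon}\Big]^{2/3}\Big)
\exp\big(-\gamma\,\Jm^{2/3}\epsilon\,\beta_1^{2/3}\,t\big)\,.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:AH}
Let $\mu=\Re\nu_1$ if $\#=\Sf$, and $\mu=\hat\mu_m$ if $\#=\Df$. For
$\hat\delta>0$ set
\[
M_1=L^{\frac13-\hat\delta}\epsilon^{-\frac76-\hat\delta}\,,\qquad
M_2=L^{\frac23}\epsilon^{-\frac56}\,.
\]
There exist positive $\delta$, $\beta_0$ and $C$, depending only on $r$,
such that, if $U\in\mathcal S_r^4$ satisfies condition $(j)$ above,
$\epsilon\leq1$, $\beta_1\geq\beta_0$ and $\Upsilon\leq\Jm^{2/3}\mu$, then
\begin{equation}\label{eq:AH}
\big\|e^{-t\Tf_P^\#}(I-\Pi)\big\|\leq
C\max(1,M_j)\,e^{-\epsilon\Upsilon[L\epsilon]^{-2/3}t}\,.
\end{equation}
In particular, $\Upsilon=r^{-2/3}\mu>0$ is allowed for all such $U$.
\end{corollary}

\begin{proof}
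Apply Theorem~\ref{thm:main} with $\gamma=(2\pi)^{-2/3}\mu$, and take
$\beta_0\geq2\pi$, so that $L\epsilon\leq1$. Then
$[\min(1,L)/\epsilon]^{2/3}$ is bounded both by $M_2$ and by
$L^{1/3}\epsilon^{-7/6}\leq M_1$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:AH} contains both parts of Theorems 2.15 and 2.16 of
\cite{AH}. They are stated there with $M_j$ in place of $\max(1,M_j)$,
which is the same thing as soon as $L\geq\epsilon^{5/4}$. For smaller
periods the maximum is a necessary correction: the left side of
\eqref{eq:AH} tends to $1$ as $t\to0$, whereas $M_j\to0$ as $L\to0$
(if $\hat\delta<1/3$).
\end{remark}

From now on $r$, $\#$ and $\gamma$ are fixed, and all constants depend on
them alone. After a reflection in $x_2$ we may assume that $U'>0$.

\section{The adjoint Orr-Sommerfeld operator}\label{s3}

\subsection{Stream function}

The operator $\Tf_P^\#$ leaves the Fourier modes in $x_1$ invariant.
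Since it is real, opposite modes give the same norms. We therefore fix
$\alpha=2\pi n/L$ with $n\geq1$ and consider the fields
\[
\mathbf u=(-\psi',-i\alpha\psi)\,e^{-i\alpha x_1}\,,\qquad\psi\in H^1_0(-1,1)\,,
\]
where $\psi$ is a function of $x=x_2$. Up to a factor $L$, their scalar
product is
\[
\langle\psi,\varphi\rangle_\alpha=\int_{-1}^1(\psi'\bar\varphi'+\alpha^2\psi\bar\varphi)\,dx\,.
\]
We denote the associated norm by $\|\cdot\|_\alpha$, and keep
$\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_4,\|\cdot\|_\infty$ for Lebesgue
norms. For $\varphi\in H^1_0$ we have $\|\varphi\|_2\leq\|\varphi'\|_2$ and
\begin{equation}\label{eq:sob}
\|\varphi\|_\infty^2\leq\|\varphi\|_2\|\varphi'\|_2\leq\frac{2}{1+\alpha}\|\varphi\|_\alpha^2\,.
\end{equation}

On this mode $\Tf_P^\#$ is a bounded perturbation of a multiple of the
Stokes operator, which is selfadjoint with compact resolvent. Hence its
adjoint $T$ has compact resolvent and has the same domain, namely
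\begin{equation}\label{eq:dom}
\psi\in H^3(-1,1)\,,\qquad\psi(\pm1)=0\,,\qquad
\begin{cases}\psi'(\pm1)=0&\text{if }\#=\Df\,,\\ \psi''(\pm1)=0&\text{if }\#=\Sf\,.\end{cases}
\end{equation}
It suffices to estimate $e^{-tT}$. By \eqref{eq:T},
\[
T\mathbf u=P\big(-\epsilon\Delta\mathbf u-U\partial_{x_1}\mathbf u+u_1U'\,\hat i_2\big)\,.
\]
With $\Delta_\alpha=d^2/dx^2-\alpha^2$, the curl of this field is
$e^{-i\alpha x_1}$ times
\[
-\epsilon\Delta_\alpha^2\psi+i\alpha(U\Delta_\alpha\psi+2U'\psi')
=\Delta_\alpha(-\epsilon\Delta_\alpha\psi+i\alpha U\psi)-i\alpha U''\psi\,.
\]
Set
\begin{equation}\label{eq:p}
h=(\epsilon/\alpha)^{1/3}\,,\qquad\lambda=\Lambda/\alpha-\alpha^2h^3\,,\qquad
p=-h^3\psi''+(iU-\lambda)\psi\,.
\end{equation}
In terms of stream functions, the resolvent equation
$(T-\Lambda)\psi=\alpha f$, with $f\in H^1_0$, then becomes
\begin{equation}\label{eq:OS}
\Delta_\alpha(p-f)=iU''\psi\,.
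\end{equation}
We shall study it for $\Re\Lambda\leq\omega:=\gamma\Jm^{2/3}\alpha h$, that is, for
\begin{equation}\label{eq:lambda}
\Re\lambda\leq\gamma\Jm^{2/3}h-\alpha^2h^3\,.
\end{equation}

\subsection{Notation}

We call $(U,h,\alpha,\lambda,\psi)$ \emph{admissible} if
$U\in\mathcal S_r^3$, $U'>0$, $0<h\leq1$, $\alpha>0$, and \eqref{eq:dom}
and \eqref{eq:lambda} hold. Equation \eqref{eq:OS} is not part of this
definition. To such data we attach $p\in H^1$ by \eqref{eq:p}, and we
remove its boundary values by writing
\begin{equation}\label{eq:g}
p=g+a_+e_++a_-e_-\,,\qquad a_\pm=p(\pm1)\,,\qquad
e_\pm(x)=\frac{\sinh\alpha(1\pm x)}{\sinh2\alpha}\,.
\end{equation}
Then $g\in H^1_0$, and $a_\pm=0$ if $\#=\Sf$. Note that
\begin{equation}\label{eq:e}
0\leq e_\pm\leq\frac{1\pm x}2\,,\qquad
e_\pm=e^{-\alpha(1\mp x)}-e^{-2\alpha}e_\mp\,,\qquad
\|e_\pm'\|_2^2\leq\alpha\coth2\alpha\leq1+\alpha\,.
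\end{equation}
Since $\Delta_\alpha e_\pm=0$, equation \eqref{eq:OS} says that
\begin{equation}\label{eq:weak}
\langle g-f,\varphi\rangle_\alpha=-i\int_{-1}^1U''\psi\,\bar\varphi\,dx
\qquad\text{for all }\varphi\in H^1_0\,.
\end{equation}

Finally, we shift the potential into the right half-plane. With
$K=1+\gamma r^{2/3}$, let
\begin{equation}\label{eq:zeta}
\zeta=iU-\lambda+Kh\,,\qquad\text{so that}\qquad
\Re\zeta\geq h+\alpha^2h^3\,,\qquad\zeta\psi=p+Kh\psi+h^3\psi''\,.
\end{equation}
If $|\zeta|$ attains its minimum $\rho\geq h$ at $x_*$, then
$|x-x_*|\leq r|\zeta(x)-\zeta(x_*)|\leq2r|\zeta(x)|$. Hence
\begin{equation}\label{eq:zlow}
|\zeta(x)|\geq C^{-1}(\rho+|x-x_*|)\,,\qquad\|\zeta\|_\infty\leq\rho+2r\,.
\end{equation}

\section{The inviscid operator}\label{s4}

All that we need about the inviscid problem is the following form of
Rayleigh's criterion. Logarithms are principal values.

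\begin{lemma}\label{lem:ray}
Let $U\in C^2([-1,1])$ satisfy $U'>0$, and let $U''$ be Lipschitz and
nowhere zero. Let $\alpha\geq0$ and $\Re\lambda\leq0$. If $g\in H^1_0$ and
\begin{equation}\label{eq:ray}
\|g\|_\alpha^2=\int_{-1}^1G'\,\log(iU-\lambda)\,dx\,,\qquad G=\frac{U''}{U'}|g|^2\,,
\end{equation}
then $g=0$.
\end{lemma}

\begin{proof}
The imaginary part of \eqref{eq:ray} is $\int G'\arg(iU-\lambda)\,dx=0$.
If $\Re\lambda<0$, the argument has a positive derivative. Since $G$ has
constant sign, an integration by parts gives $G=0$.

Suppose that $\lambda=i\nu$. The argument is now
$\frac\pi2\operatorname{sign}(U-\nu)$, so $g$ vanishes at the point
$x_\nu\in[-1,1]$ where $U=\nu$, if there is one. Consequently
$|g|^2=o(|x-x_\nu|)$ near that point, and $g/(U-\nu)\in L^2$ by Hardy's
inequality. We may therefore integrate by parts with no boundary terms,
and the real part of \eqref{eq:ray} gives
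\[
0=\|g\|_\alpha^2+\int_{-1}^1\frac{U''|g|^2}{U-\nu}\,dx
=\int_{-1}^1\Big|g'-\frac{U'g}{U-\nu}\Big|^2dx+\alpha^2\|g\|_2^2\,.
\]
Thus $g/(U-\nu)$ is constant on each component of
$\{x\in[-1,1]:U(x)\neq\nu\}$. Each component contains one of the points
$\pm1$, where $g$ vanishes.
\end{proof}

\section{Schr\"odinger estimates}\label{s5}

\subsection{The entire line and the half-line}

We write $\hat\Psi(\xi)=\int e^{-i\xi y}\Psi(y)\,dy$.

\begin{lemma}\label{lem:model}
Let $V(y)=b+i\kappa y$ with $\kappa\geq0$. If $\kappa=0$, assume that
$b\neq0$ and $\Re b\geq0$. Let $(1+|V|)\Psi$ be bounded.
\begin{enumerate}
\item Suppose that $-\Psi''+V\Psi=a$ on $\R$, with $a\in\C$. If
$\kappa>0$, then $\hat\Psi=0$ on $\R_+$. If $a=0$, then $\Psi=0$.
\item Suppose that $-\Psi''+V\Psi=a\,e^{-\vartheta y}$ on $\R_+$, where
$\vartheta\geq0$ and
\begin{equation}\label{eq:b}
\Re b\geq\vartheta^2-\gamma\kappa^{2/3}\,.
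\end{equation}
Assume that $\Psi(0)=\Psi'(0)=0$ if $\#=\Df$, and that $\Psi(0)=a=0$ if
$\#=\Sf$. Then $a=0$ and $\Psi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $\kappa>0$, then $\Psi\in L^2$ and
$\kappa\hat\Psi'=(\xi^2+b)\hat\Psi$ for $\xi>0$. The solution
$\exp\{(\xi^3/3+b\xi)/\kappa\}$ is not in $L^2(\R_+)$, so $\hat\Psi=0$
on $\R_+$. When $a=0$ the differential equation holds for all $\xi$, and
$\hat\Psi=0$ on $\R$. If $\kappa=a=0$, we use that $\Re\sqrt b>0$, so no
nontrivial combination of $e^{\pm\sqrt b\,y}$ is bounded.

2. Let $v$ be the decaying solution of $-v''+Vv=0$. Since $\Psi$,
$\Psi''$, and hence $\Psi'$ are bounded, Green's formula gives
\begin{equation}\label{eq:green}
a\int_0^\infty e^{-\vartheta y}v\,dy=\Psi'(0)\,v(0)\,.
\end{equation}
If $\kappa=0$, then $v=e^{-\sqrt b\,y}$, and both $v(0)$ and the integral
are nonzero. If $\kappa>0$, then $v(y)=v_\sigma(\kappa^{1/3}y)$ and the
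integral equals $\kappa^{-1/3}F(\sigma,\theta)$, where
$\sigma=-b\kappa^{-2/3}$ and $\theta=\vartheta\kappa^{-1/3}$. By
\eqref{eq:b}, $\Re\sigma+\theta^2\leq\gamma<\mu^\#$. By \eqref{eq:mu},
the integral is then nonzero if $\#=\Df$, and $v(0)\neq0$ if $\#=\Sf$.
In every case \eqref{eq:green} yields $a=\Psi'(0)=0$. Thus $\Psi$ solves
the homogeneous equation with zero Cauchy data.
\end{proof}

\subsection{Dilation}\label{ss:dil}

Consider a sequence of admissible data such that
\begin{equation}\label{eq:bdd}
h\to0\,,\qquad\|\zeta\psi\|_\infty+\|p\|_\infty\ \text{ is bounded}\,.
\end{equation}
We omit the index $n$ from the data and pass to subsequences without
further mention. Given points $x_n\in[-1,1]$, set
\[
\tau_n=\frac h{|\zeta(x_n)|}\,,\qquad\ell_n=h\,\tau_n^{1/2}\,,
\]
and, on the interval $I_n=\{y:|x_n+\ell_ny|\leq1\}$,
\[
\Psi_n(y)=|\zeta(x_n)|\,\psi(x_n+\ell_ny)\,,\qquad
Z_n(y)=\frac{\zeta(x_n+\ell_ny)}{|\zeta(x_n)|}\,.
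\]
By \eqref{eq:zeta},
\begin{gather}
-\Psi_n''+(Z_n-K\tau_n)\Psi_n=p(x_n+\ell_ny)\,,\label{eq:dil}\\
|Z_n(0)|=1\,,\qquad Z_n'=i\tau_n^{3/2}U'(x_n+\ell_ny)\,,\qquad
\Re Z_n\geq\tau_n+(\alpha\ell_n)^2\,.\notag
\end{gather}
In particular $\tau_n\leq1$, $\alpha\ell_n\leq1$ and $\ell_n\to0$. We may
thus assume that $\tau_n\to\tau$, $\alpha\ell_n\to\vartheta$,
$U'(x_n)\to J$, that $I_n$ tends to a line or a half-line $I$, and that,
locally uniformly,
\[
Z_n\to Z=z+i\kappa y\,,\qquad\kappa=J\tau^{3/2}\,,\qquad|z|=1\,,\qquad\Re z\geq\tau\,.
\]
The limit $Z$ is bounded away from zero: it is a constant of modulus one
if $\tau=0$, and $\Re Z\geq\tau$ otherwise. By \eqref{eq:bdd},
$Z_n\Psi_n$ is uniformly bounded. So is $\Psi_n''$, by \eqref{eq:dil} and
the inequality $\tau_n\leq|Z_n|$. Hence $\Psi_n$ converges in
$C^1_{\rm loc}$ to a function $\Psi$ for which $Z\Psi$ is bounded. The
potential in \eqref{eq:dil} tends to $V=Z-K\tau$, and the pair
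$(V,\Psi)$ meets the standing assumptions of Lemma~\ref{lem:model}.

Suppose that $I$ is a half-line. The bound on $\Psi_n''$ shows that
$\Psi$ vanishes at its endpoint, and that $\Psi'$ does too if $\#=\Df$.
Moreover $x_n\to\pm1$, so $J\geq\limsup\Jm$. By \eqref{eq:lambda},
\[
\Re V=\lim\frac{-\Re\lambda}{|\zeta(x_n)|}\geq\vartheta^2-\gamma J^{2/3}\tau
=\vartheta^2-\gamma\kappa^{2/3}\,,
\]
which is \eqref{eq:b}. A translation, combined at the wall $x=1$ with
the substitution $\Psi(y)\mapsto\overline{\Psi(-y)}$, turns $I$ into
$\R_+$ and preserves $\kappa$ and $\Re V$.

\subsection{A pointwise estimate}

The no-slip condition is handled by the next lemma.

\begin{lemma}\label{lem:wall}
If a sequence of admissible data satisfies \eqref{eq:bdd} and $g$
converges uniformly, then $\|p-g\|_\infty\to0$.
\end{lemma}

\begin{proof}
We must show that $a_\pm\to0$, and only $\#=\Df$ needs a proof. Let $a$
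be a limit point of $a_-$, and dilate at $x_n=-1$. The limit of $g$ is
continuous and vanishes at $-1$. Hence, by \eqref{eq:g} and \eqref{eq:e},
the right side of \eqref{eq:dil} tends locally uniformly to
$a\,e^{-\vartheta y}$. Part 2 of Lemma~\ref{lem:model} gives $a=0$. The
other wall is treated in the same way.
\end{proof}

\begin{proposition}\label{prop:point}
There exist $h_1>0$ and $C>0$ such that all admissible data with
$h\leq h_1$ satisfy
\begin{equation}\label{eq:point}
\|\zeta\psi\|_\infty+\|p\|_\infty\leq C\|g\|_\infty\,,
\end{equation}
and
\begin{equation}\label{eq:deriv}
|\psi'|+\alpha|\psi|\leq C\,h^{-3/2}|\zeta|^{-1/2}\|g\|_\infty\quad\text{on }[-1,1]\,,
\qquad\|p'\|_2\leq C\|g\|_\alpha\,.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Proof of \eqref{eq:point}.} If it fails, there is a
sequence with $h\to0$, $\|\zeta\psi\|_\infty+\|p\|_\infty=1$ and
$\|g\|_\infty\to0$. By Lemma~\ref{lem:wall}, $\|p\|_\infty\to0$. Dilate
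at a point $x_n$ where $|\zeta\psi|$ is maximal. The limit satisfies
$-\Psi''+V\Psi=0$ on $I$ and has modulus one at the origin. This
contradicts Lemma~\ref{lem:model}.

\emph{Step 2: Proof of \eqref{eq:deriv}.} By \eqref{eq:zeta} and
\eqref{eq:point}, $h^3|\psi''|\leq C\|g\|_\infty$. Given $x$, choose an
interval $E\subset[-1,1]$ containing $x$, of length
$l=h^{3/2}|\zeta(x)|^{-1/2}/(2r)$. Since $rl\leq h/2$, we have
$|\zeta|\geq|\zeta(x)|/2$ on $E$. Therefore
\[
|\psi'(x)|\leq\frac2l\sup_E|\psi|+l\sup_E|\psi''|
\leq C\,h^{-3/2}|\zeta(x)|^{-1/2}\|g\|_\infty\,.
\]
The bound on $\alpha|\psi|$ follows from \eqref{eq:point} and
$\alpha^2h^3\leq|\zeta|$. Finally, \eqref{eq:e} and \eqref{eq:point} give
$\|p'\|_2\leq\|g'\|_2+C(1+\alpha)^{1/2}\|g\|_\infty$, and we conclude by
\eqref{eq:sob}.
\end{proof}

\section{Inverse estimates for the Orr-Sommerfeld operator}\label{s6}

\subsection{The term $U''\psi$}

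Let $h\leq h_1$ and $\varphi\in H^1_0$. Multiply the last identity in
\eqref{eq:zeta} by $\varphi/\zeta$ and integrate by parts, using
$\zeta'=iU'$. This gives
\begin{equation}\label{eq:pair}
\int_{-1}^1\psi\varphi\,dx=i\int_{-1}^1\Big(\frac{p\,\varphi}{U'}\Big)'\chi\,dx
+\int_{-1}^1k\,\varphi\,dx-h^3\int_{-1}^1\frac{\psi'\varphi'}{\zeta}\,dx\,,
\end{equation}
where
\[
\chi=\log\frac{\zeta}{\|\zeta\|_\infty}\,,\qquad
k=\frac{Kh\,\psi}{\zeta}+\frac{ih^3U'\psi'}{\zeta^2}\,.
\]
By \eqref{eq:zlow}, $C^{-1}|x-x_*|\leq|\zeta|/\|\zeta\|_\infty\leq1$ and
$\int|\zeta|^{-s}dx\leq C\rho^{1-s}$ for $s=2,3$. Together with
Proposition~\ref{prop:point} and $|\zeta|\geq h$, this shows that
\begin{equation}\label{eq:three}
\begin{gathered}
\|\chi\|_4\leq C\,,\qquad h^3\|\psi'/\zeta\|_2\leq C\,h^{1/2}\|g\|_\infty\,,\\
|k|\leq C\,h\,|\zeta|^{-2}\|g\|_\infty\,,\qquad\|k\|_1\leq C\,(h/\rho)\,\|g\|_\infty\,.
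\end{gathered}
\end{equation}
Inserting these bounds, and those on $p$, into \eqref{eq:pair}, we obtain
\begin{equation}\label{eq:lap}
\Big|\int_{-1}^1\psi\varphi\,dx\Big|\leq
C\big(\|g\|_\alpha\|\varphi\|_\infty+\|g\|_\infty\|\varphi'\|_2\big)\,.
\end{equation}

For the case $U''\neq0$ we also need to know that $k$ does not contribute
in the limit.

\begin{lemma}\label{lem:k}
Consider admissible data with $h\to0$ and $g\to g_\infty$ uniformly. If
$\varphi_n\in H^1_0$ converges uniformly to $\varphi$, then
$\int k\,\varphi_n\,dx\to0$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:point} gives \eqref{eq:bdd}. Dilate at the point
$x_n$ where $|\zeta|$ is minimal, and let $x_n\to x_\infty$. Then
$\tau_n=h/\rho$, so the claim follows from \eqref{eq:three} if $\tau=0$.
Let $\tau>0$. We have
\[
\int_{-1}^1k\,\varphi_n\,dx=\tau_n^{3/2}\int_{I_n}
\Big(K\tau_n\frac{\Psi_n}{Z_n}+Z_n'\frac{\Psi_n'}{Z_n^2}\Big)\varphi_n(x_n+\ell_ny)\,dy\,.
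\]
By \eqref{eq:three} and \eqref{eq:zlow} the integrand is uniformly
$O((1+|y|)^{-2})$. The limit is therefore
\[
\tau^{3/2}\varphi(x_\infty)\int_I\Big(K\tau\frac{\Psi}{Z}+i\kappa\frac{\Psi'}{Z^2}\Big)\,dy\,.
\]
It vanishes if $x_\infty=\pm1$. Otherwise $I=\R$, and after an
integration by parts it is a combination of $\int\Psi Z^{-1}dy$ and
$\int\Psi Z^{-3}dy$. By Lemma~\ref{lem:wall},
$-\Psi''+V\Psi=g_\infty(x_\infty)$, so part 1 of Lemma~\ref{lem:model}
shows that $\hat\Psi=0$ on $\R_+$. Since $\Re z>0$, we have for $j\geq1$
\[
Z^{-j}=\frac1{(j-1)!}\int_0^\infty t^{j-1}e^{-tz}e^{-i\kappa ty}\,dt\,.
\]
By Plancherel's theorem, $\int\Psi Z^{-j}dy$ is a multiple of
$\int_0^\infty t^{j-1}e^{-tz}\hat\Psi(\kappa t)\,dt=0$.
\end{proof}

\subsection{The nearly Couette case and the case $U''\neq0$}

\begin{proposition}\label{prop:inv}
There exist positive $\delta$, $h_0$ and $C$ such that, if admissible
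data with $h\leq h_0$ satisfy \eqref{eq:OS}, and $U$ satisfies condition
{\rm(1)} or {\rm(2)} of Theorem~\ref{thm:main}, then
\begin{equation}\label{eq:inv}
\|g\|_\alpha\leq C\|f\|_\alpha\,,\qquad
\|\psi\|_\alpha\leq C\,h^{-2}(1+\alpha)^{-1/2}\|f\|_\alpha\,.
\end{equation}
\end{proposition}

\begin{proof}
The second inequality follows from the first, by \eqref{eq:deriv},
$|\zeta|\geq h$ and \eqref{eq:sob}.

\emph{Step 1: The nearly Couette case.} Test \eqref{eq:weak} with $g$,
and apply \eqref{eq:lap} to $\varphi=U''\bar g$. As
$\|\varphi\|_\infty\leq\delta_2(U)\|g\|_\infty$ and
$\|\varphi'\|_2\leq\delta_2(U)\|g\|_\alpha$, we get, for every admissible $U$,
\begin{equation}\label{eq:key}
\|g\|_\alpha\leq\|f\|_\alpha+C\,\delta_2(U)\,\|g\|_\infty\,.
\end{equation}
Since $\|g\|_\infty\leq\|g\|_\alpha$, this proves \eqref{eq:inv} when
$\delta_2(U)$ is small.

\emph{Step 2: The case $\inf|U''|\geq1/r$.} If \eqref{eq:inv} fails, there
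is a sequence with $h\to0$, $\|g\|_\alpha=1$ and $\|f\|_\alpha\to0$. By
\eqref{eq:key}, $\|g\|_\infty$ stays away from zero, and hence $\alpha$
is bounded, by \eqref{eq:sob}. The sequence $\lambda$ is bounded too.
Otherwise \eqref{eq:point} would give $\|\psi\|_\infty\to0$ along a
subsequence, which is incompatible with \eqref{eq:weak} tested with $g$.
We may thus assume that
\[
\alpha\to\alpha_\infty\geq0\,,\qquad\lambda\to\lambda_\infty\,,\qquad
U\to U_\infty\ \text{ in }C^2\,,\qquad g\to g_\infty\neq0\,,
\]
the last convergence being uniform and weak in $H^1_0$. The triple
$(U_\infty,\alpha_\infty,\lambda_\infty)$ satisfies the assumptions of
Lemma~\ref{lem:ray}.

Test \eqref{eq:weak} with $g_\infty$, and apply \eqref{eq:pair} to
$\varphi=U''\bar g_\infty$. The last two terms of \eqref{eq:pair} tend to
zero, by Lemma~\ref{lem:k} and \eqref{eq:three}. Hence
\[
\|g_\infty\|_{\alpha_\infty}^2=\lim\int_{-1}^1\Big(\frac{U''}{U'}\,p\,\bar g_\infty\Big)'\chi\,dx\,.
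\]
The function in parentheses is bounded in $H^1_0$ by \eqref{eq:deriv}.
By Lemma~\ref{lem:wall} it converges uniformly, hence weakly in $H^1_0$,
to $G=U_\infty''|g_\infty|^2/U_\infty'$. The function $\chi$ is bounded
in $L^4$ and converges almost everywhere, hence in $L^2$, to
$\log(iU_\infty-\lambda_\infty)$ plus a constant. Since $\int G'dx=0$, we
arrive at \eqref{eq:ray}. Lemma~\ref{lem:ray} gives $g_\infty=0$, a
contradiction.
\end{proof}

\section{Semigroup estimates}\label{s7}

We use the following result of Helffer and Sj\"ostrand
\cite[Proposition 2.1]{HS}; see also \cite[Proposition 13.31]{He}.

\begin{proposition}\label{prop:HS}
Let $e^{-tT}$ be a strongly continuous semigroup on a Hilbert space, with
$\|e^{-tT}\|\leq e^{-\hat\omega t}$. Suppose that, for some
$\omega>\hat\omega$, the inverse $(T-\Lambda)^{-1}$ exists and has norm at
most $M$ whenever $\Re\Lambda\leq\omega$. Then
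\[
\|e^{-tT}\|\leq\big(1+2M(\omega-\hat\omega)\big)\,e^{-\omega t}\,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\beta_0=h_0^{-3}$. Every mode $\alpha\geq2\pi/L$ then has
$h\leq h_0$. Let $T$ and $\omega=\gamma\Jm^{2/3}\alpha h$ be as in
Section~\ref{s3}. Since $T$ has compact resolvent,
Proposition~\ref{prop:inv} shows that $T-\Lambda$ is invertible for
$\Re\Lambda\leq\omega$, with
\[
\|(T-\Lambda)^{-1}\|\leq M:=C\,\alpha^{-1}h^{-2}(1+\alpha)^{-1/2}\,.
\]
For either boundary condition, the energy identity gives
\[
\Re\langle T\psi,\psi\rangle_\alpha\geq\epsilon\alpha^2\|\psi\|_\alpha^2-r\alpha\|\psi\|_2\|\psi'\|_2
\geq\big(\epsilon\alpha^2-r\min(1,\alpha)\big)\|\psi\|_\alpha^2\,.
\]
Moreover
$\omega-\epsilon\alpha^2\leq K\alpha h-(\alpha h)^3\leq C\min(1,\alpha)$.
Hence $\|e^{-tT}\|\leq e^{-\hat\omega t}$ with
$\hat\omega=\omega-C\min(1,\alpha)$. As $h^{-2}=(\alpha/\epsilon)^{2/3}$,
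\[
M(\omega-\hat\omega)\leq C\,\epsilon^{-2/3}\frac{\alpha^{2/3}}{(1+\alpha)^{3/2}}
\leq C\Big[\frac{\min(1,L)}{\epsilon}\Big]^{2/3}\,.
\]
Finally,
$\omega=\gamma\Jm^{2/3}\epsilon\,(\alpha/\epsilon)^{2/3}\geq\gamma\Jm^{2/3}\epsilon\,\beta_1^{2/3}$.
Proposition~\ref{prop:HS} now bounds $\|e^{-tT}\|$ by the right side of
\eqref{eq:main}, uniformly in $\alpha$. The modes being orthogonal, the
theorem follows.
\end{proof}

\appendix

\section{The Airy function and the sign of $\hat\mu_m$}

Let $\Ai_1(s)=\frac13-\int_0^s\Ai(t)\,dt$ be the primitive of $-\Ai$
which vanishes at $+\infty$. We use two classical facts.
\begin{itemize}
\item As $|s|\to\infty$ in any closed subsector of $|\arg s|<\pi$,
\[
\Ai(s)\sim\frac{e^{-\frac23s^{3/2}}}{2\sqrt\pi\,s^{1/4}}\,,\qquad
\Ai'(s)\sim-s^{1/2}\Ai(s)\,,\qquad\Ai_1(s)\sim s^{-1/2}\Ai(s)\,.
\]
See \cite[\S10.4]{AS} and \cite[Eq.~(35)]{Wa}.
\item (Wasow \cite[\S3]{Wa}.) The function $\Ai_1$ has no zeroes in the
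closed sector $|\arg s|\leq5\pi/6$.
\end{itemize}
The proof below is a version of the continuation in $\theta$ of
\cite[\S6.2]{AH}.

\begin{lemma}
We have $0<\hat\mu_m\leq\mu^\Df<\infty$.
\end{lemma}

\begin{proof}
Put $s=e^{2i\pi/3}\sigma$, so that $F(\sigma,0)=e^{-i\pi/6}\Ai_1(s)$.
This entire function has order $3/2$ and therefore has zeroes. Hence
$\hat\mu_m\leq\mu^\Df<\infty$.

\emph{Step 1: A half-plane.} Let $m(\sigma)=-v_\sigma'(0)/v_\sigma(0)$.
The identity
\[
-\Re\big(v_\sigma'(0)\,\overline{v_\sigma(0)}\big)
=\int_0^\infty\big(|v_\sigma'|^2-\Re\sigma\,|v_\sigma|^2\big)\,dx
\]
shows that $v_\sigma(0)\neq0$ and $\Re m>0$ for $\Re\sigma\leq0$. On this
half-plane $-5\pi/6\leq\arg s\leq\pi/6$, so $F(\sigma,0)\neq0$ by Wasow's
theorem. For $\Re\sigma\leq1$ and large $|\sigma|$, the asymptotic
formulas give $m\sim(-\sigma)^{1/2}$ and $F(\sigma,0)\neq0$. By
compactness there exists $\eta>0$ such that, on $\{\Re\sigma<\eta\}$, the
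function $m$ is holomorphic and
\begin{equation}\label{eq:half}
\Re m>0\,,\qquad|m|\leq C(1+|\sigma|)\,,\qquad F(\sigma,0)\neq0\,.
\end{equation}

\emph{Step 2: Continuation.} From $\partial_\sigma v_\sigma=iv_\sigma'$
and $v_\sigma''=(ix-\sigma)v_\sigma$ we get, integrating by parts,
\[
\partial_\sigma F=i\big(\theta F-v_\sigma(0)\big)\,,\qquad
\partial_\theta F=i\big((\theta^2+\sigma)F+(m-\theta)v_\sigma(0)\big)\,.
\]
Consequently
\begin{equation}\label{eq:char}
\partial_\theta F+(m-\theta)\,\partial_\sigma F=i(\sigma+\theta m)\,F\,.
\end{equation}
Suppose that $F(\sigma_0,\theta_0)=0$ with
$\Re\sigma_0+\theta_0^2/2<\eta$. Solve $d\sigma/d\theta=m(\sigma)-\theta$
with $\sigma(\theta_0)=\sigma_0$, for decreasing $\theta$. The derivative
of $\Re\sigma+\theta^2/2$ is $\Re m>0$, so the solution stays in
$\{\Re\sigma\leq\Re\sigma_0+\theta_0^2/2\}$. By the growth bound in
\eqref{eq:half}, it exists down to $\theta=0$. By \eqref{eq:char}, $F$
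vanishes along it. Thus $F(\sigma(0),0)=0$, contrary to \eqref{eq:half}.
Hence $\hat\mu_m\geq\eta$.
\end{proof}

\end{document}
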